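\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\title{Consensus formation in the Deffuant model on $\Z$\\
       via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Deffuant model, neighbors meet at random times and move their opinions
towards each other whenever these differ by at most $\theta$. For the model on
$\Z$, H\"aggstr\"om and Hirscher found the critical value of $\theta$ for every
i.i.d.\ initial configuration whose mean exists, be it finite or infinite. We give
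a short, self-contained proof of their theorem. Its basis is that a compromise
replaces a sum of opinions over an interval by an average of three such sums, so
that concave bounds on these sums persist. This makes both main tools of the
earlier proof unnecessary: the dual averaging procedure known as Sharing a drink,
and the energy analysis of the infinite system.
\end{abstract}

\section{Introduction}

Let an individual be placed at every site $v\in\Z$, and let $\eta_t(v)\in\R$ be its
opinion at time $t\geq0$. Consecutive integers are joined by an edge, and we refer
to $\langle x,x+1\rangle$ as \emph{edge $x$}.

The model of Deffuant et al.\ \cite{Model} depends on a step size
$\mu\in(0,\tfrac12]$ and a confidence bound $\theta\in(0,\infty)$. The initial
opinions are i.i.d.\ copies of a random variable $\eta_0$. The edges carry unit rate
Poisson clocks, independent of each other and of the initial opinions. If the clock
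of edge $x$ rings at time $t$ and $|\eta_{t-}(x)-\eta_{t-}(x+1)|\leq\theta$, then a
\emph{compromise} takes place:
\begin{equation}\label{dynamics}
\begin{split}
\eta_t(x)&=(1-\mu)\,\eta_{t-}(x)+\mu\,\eta_{t-}(x+1),\\
\eta_t(x+1)&=\mu\,\eta_{t-}(x)+(1-\mu)\,\eta_{t-}(x+1).
\end{split}
\end{equation}
We use this word even if the two opinions are equal. All other rings have no effect.

Almost surely, no two rings coincide, and each clock rings infinitely often but only
finitely often in bounded time. Moreover, for every $t$ there are edges arbitrarily
far to the left and to the right whose clocks are silent during $[0,t]$. We work on
this event throughout. The silent edges cut $\Z$ into finite pieces, each of which
sees finitely many rings up to time $t$. This defines the process and allows us to
argue by induction over the compromises.

\begin{definition}
Edge $x$ is \emph{blocked} at time $t$ if $|\eta_t(x)-\eta_t(x+1)|>\theta$.
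Following \cite{HH}, we speak of
\begin{enumerate}[(i)]
\item \emph{no consensus} if some edge is blocked at all sufficiently large times;
\item \emph{strong consensus} if $\lim_{t\to\infty}\eta_t(v)=\E\eta_0$ for every
$v\in\Z$.
\end{enumerate}
\end{definition}

For uniform initial opinions on $[0,1]$, Lanchier \cite{Lanchier} proved that the
critical confidence bound is $\tfrac12$, by a geometric analysis combined with
random walk estimates. H\"aggstr\"om \cite{ShareDrink} found a more elementary proof
and obtained strong consensus for $\theta>\tfrac12$. His method was carried over to
general distributions by H\"aggstr\"om and Hirscher \cite{HH} and independently by
Shang \cite{Shang}, with the effect of a gap in the support being identified in
\cite{HH}. It also underlies Hirscher's work on vector-valued opinions
\cite{Hirscher}. We know of no simpler route to the general result than the one
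through \cite{ShareDrink} and \cite{HH}.

The purpose of this paper is to provide one. In Section \ref{sec2} we state the
theorem (Theorem \ref{gen}) and compare the two approaches. Section \ref{sec3}
contains the maximum principle and the explicit function to which we apply it. In
Section \ref{sec4} we show that some sites stay close to the mean forever and that
they pull all others along, and then we complete the proof.

\section{The critical value on $\Z$}\label{sec2}

The following is Thm.\ 2.2 in \cite{HH}.

\begin{theorem}[H\"aggstr\"om and Hirscher]\label{gen}
Consider the Deffuant model on $\Z$ with $\mu\in(0,\tfrac12]$ and i.i.d.\ initial
opinions whose mean $m=\E\eta_0$ exists in $[-\infty,+\infty]$.
\begin{enumerate}[(a)]
\item Let $\eta_0$ be bounded, and let $a$ and $b$ be the minimum and maximum of its
support. Let $\alpha\leq m\leq\beta$ be the points of the support closest to $m$ from
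below and from above, and put $h=\beta-\alpha$ and
$$\theta_{\mathrm c}=\max\{m-a,\;b-m,\;h\}.$$
Then there is a.s.\ no consensus if $\theta<\theta_{\mathrm c}$, and a.s.\ strong
consensus if $\theta>\theta_{\mathrm c}$.
\item If $\eta_0$ is unbounded, then for every $\theta\in(0,\infty)$ there is a.s.\
no consensus.
\end{enumerate}
\end{theorem}

\noindent
Thus $h=0$ if $m$ belongs to the support, and otherwise $h$ is the length of the gap
around $m$.

Let us recall what goes into the known proof. First, $\eta_t(v)$ is written as a
weighted average of initial opinions, the weights being produced by the time-reversed
procedure Sharing a drink. Structural properties of these weights, above all their
unimodality, show that so-called flat points stay close to the mean. Next,
conservation of expected energy and the conditional Borel--Cantelli lemma show that
every edge is finally blocked or has a difference tending to $0$. On top of this, a
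gap calls for a law of large numbers at positive times, and an infinite mean for a
separate argument by local modification.

We keep the overall plan of \cite{ShareDrink}, which is to isolate an extreme opinion
when $\theta$ is small and to spread agreement from well-behaved sites when $\theta$
is large. We also keep the idea from \cite{HH} of bridging a gap by mixing a finite
window between two silent edges. The tools, however, are replaced. Lemmas \ref{max}
and \ref{barrier} take over from the theory of Sharing a drink, and the deterministic
Lemma \ref{spread} takes over from the energy analysis. The cases $h=0$ and $h>0$ are
treated together above the critical value, as are bounded and unbounded distributions
below it.

Our maximum principle has relatives elsewhere. Estimating a gradient by means of a
barrier in two space variables is Kru\v zkov's method for parabolic equations, see
\cite{AC}. An inductive bound on sums over sets of vertices was used by Gollin et al.\
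\cite{Tea} to control the spreading of a single unit of mass on a graph, see also
\cite[Sect.\ 2]{GV}. No result from these papers is needed here.

Apart from the strong law of large numbers, with a possibly infinite mean, we rely on
just two standard facts.
\begin{itemize}
\item \emph{Hoeffding's inequality} \cite{Hoeffding}. A sum of at most $n$ independent
centered random variables with values in $[-\theta,\theta]$ exceeds $\lambda>0$ in
modulus with probability at most $2\exp(-\lambda^2/(2n\theta^2))$.
\item \emph{Ergodicity.} The pairs consisting of $\eta_0(v)$ and the clock of edge $v$
are i.i.d., and the dynamics commutes with shifts. By the ergodic theorem, if an event
has positive probability, then a.s.\ its translates by $v$ occur for infinitely many
positive and infinitely many negative $v$.
\end{itemize}

\section{Sums of opinions over intervals}\label{sec3}

For integers $x\leq y$, let
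$$S_t(x,y)=\sum_{x<v\leq y}\eta_t(v)$$
be the total opinion between the edges $x$ and $y$. In particular $S_t(x,x)=0$. For
$x<y$, this sum is changed only by compromises on edge $x$ or edge $y$. A compromise on
edge $y$ adds $\mu\,(\eta(y+1)-\eta(y))$ to it, so in terms of the old sums its new
value is
\begin{equation}\label{right}
\mu\,S(x,y-1)+(1-2\mu)\,S(x,y)+\mu\,S(x,y+1).
\end{equation}
In the same way, a compromise on edge $x$ gives the new value
\begin{equation}\label{left}
\mu\,S(x-1,y)+(1-2\mu)\,S(x,y)+\mu\,S(x+1,y).
\end{equation}
Since $\mu\leq\tfrac12$, both are convex combinations.

\begin{lemma}[Maximum principle]\label{max}
Let $0\leq s\leq t$.
\begin{enumerate}[(a)]
\item Fix $x\in\Z$ and a concave function $\phi$ on $[x,\infty)$, and suppose that no
compromise takes place on edge $x$ during $(s,t]$. If $S_s(x,y)\leq\phi(y)$ for all
$y\geq x$, then $S_t(x,y)\leq\phi(y)$ for all $y\geq x$.
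\item Let $f$ be a function on $\{(x,y)\in\R^2:x\leq y\}$ that is concave in each
variable separately. If $S_s(x,y)\leq f(x,y)$ for all integers $x\leq y$, then the same
is true of $S_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take edges $k<l$ that are silent during $[0,t]$, as far out as we like, and consider
only the sums with $k\leq x\leq y\leq l$, keeping $x$ fixed in (a). Up to time $t$ they
are affected by finitely many compromises, all on edges strictly between $k$ and $l$.
So it suffices to see that one such compromise preserves the bounds. If it changes
$S(x,y)$, then the new value is (\ref{right}) or, in (b) only, (\ref{left}). The three
sums involved are among those considered. In (a) the new value is therefore at most
$$\mu\,\phi(y-1)+(1-2\mu)\,\phi(y)+\mu\,\phi(y+1)\leq\phi(y).$$
In (b) the same inequality applies to $f(x,\cdot)$ or to $f(\cdot,y)$.
\end{proof}

\noindent
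By symmetry, the lemma also holds for $-S$ and hence for $|S|$, and part (a) has a
mirror image for sums extending to the left of a fixed edge.

To use part (b), we need a function $f$ that grows faster than the fluctuations of a
random walk, but sublinearly.

\begin{lemma}\label{barrier}
On the half-plane $x\leq y$, the function
$$f(x,y)=\Big(7\,(y-x)+\sqrt{x^2+y^2}\Big)^{2/3}$$
is concave in each variable separately. It satisfies $f(0,1)=4$ and
$f(x,y)\geq\max\{|x|,|y|\}^{2/3}$.
\end{lemma}

\begin{proof}
The last two claims are immediate. As $f$ is continuous and $f(x,y)=f(-y,-x)$, it
remains to check that $f_{yy}\leq0$ for $x<y$. Put $r=\sqrt{x^2+y^2}>0$ and
$g=7\,(y-x)+r$. Then
$$0<g\leq(7\sqrt2+1)\,r\leq11\,r,\qquad g_y=7+\frac yr\geq6,\qquad
0\leq g_{yy}=\frac{x^2}{r^3}\leq\frac1r.$$
Hence $f_{yy}=\tfrac29\,g^{-4/3}\,(3\,g\,g_{yy}-g_y^2)\leq\tfrac29\,g^{-4/3}\,(33-36)<0$.
\end{proof}

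\section{Calm sites and the phase transition}\label{sec4}

\subsection{Sites that stay close to the mean}

In this subsection, $\eta_0$ is bounded, $m=0$ and $\theta>\theta_{\mathrm c}$. Put
$R=\max\{-a,b\}$. Then $R<\theta$, and all opinions lie in $[-R,R]$ at all times.

\begin{definition}
A site $v$ is \emph{$\epsilon$-calm} if $|\eta_t(v)|\leq\epsilon$ for all $t\geq1$.
\end{definition}

\begin{lemma}\label{calm}
For every $\epsilon>0$, site $1$ is $\epsilon$-calm with positive probability.
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/16$ and choose an integer $N\geq1$ so large that
$$\theta\leq\delta N^{2/3}\qquad\text{and}\qquad
4\sum_{n>N}\exp\Big(-\frac{\delta^2n^{1/3}}{2\theta^2}\Big)<1.$$
Let $W=\{-N+1,\dots,N\}$ be the window between the edges $-N$ and $N$, and consider the
events
\begin{align*}
A&=\big\{|S_0(N,n)|\leq\delta n^{2/3}\text{ and }|S_0(-n,-N)|\leq\delta n^{2/3}
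   \text{ for all }n\geq N\big\},\\
B&=\big\{\max\nolimits_W\eta_0-\min\nolimits_W\eta_0<\theta\text{ and }
   |S_0(-N,N)|<\theta\big\},\\
C&=\big\{\text{edges $\pm N$ are silent during }[0,1]\text{, and }
   \max\nolimits_W|\eta_1|\leq\theta/N\big\}.
\end{align*}

Hoeffding's inequality and a union bound give $\Prob(A)>0$. As for $B$, start from the
vector $(\alpha,\dots,\alpha)\in\R^W$ and change its entries to $\beta$ one by one. The
sum passes from $2N\alpha\leq0$ to $2N\beta\geq0$ in steps of size $h$, so at some stage
its modulus is at most $h$. Since $h<\theta$, that vector and all vectors near it
satisfy the two strict inequalities defining $B$. Its entries lie in the support of
$\eta_0$, so $\Prob(B)>0$. The events $A$ and $B$ concern disjoint sets of sites, whence
$\Prob(A\cap B)>0$.

Now condition on an initial configuration in $B$. As long as the edges $\pm N$ are
silent, every ring inside $W$ is a compromise. Imagine that each ring occurs on an edge
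inside $W$ whose current difference $d$ is largest. It lowers the sum of the squared
opinions in $W$ by $2\mu(1-\mu)\,d^2$, so $d$ tends to $0$. The opinions in $W$
therefore tend to their conserved average, which has modulus at most $\theta/(2N)$, and
after finitely many rings they all lie in $[-\theta/N,\theta/N]$. With positive
probability, the rings on the edges $-N,\dots,N$ during $[0,1]$ form exactly this finite
sequence. Thus $\Prob(A\cap B\cap C)>0$.

Suppose that $A\cap B\cap C$ occurs. For $0\leq n\leq N$ we have
$|S_1(0,n)|\leq\theta n/N\leq\delta n^{2/3}$. For $n>N$, Lemma \ref{max}(a) with $x=N$
and $\phi(y)=\delta y^{2/3}$ gives
$$|S_1(0,n)|\leq|S_1(0,N)|+|S_1(N,n)|\leq\theta+\delta n^{2/3}\leq2\delta n^{2/3}.$$
The same bounds hold for $|S_1(-n,0)|$. Every $S_1(x,y)$ is a sum or a difference of two
such terms, so with $f$ from Lemma \ref{barrier},
$$|S_1(x,y)|\leq2\delta\,\big(|x|^{2/3}+|y|^{2/3}\big)\leq4\delta f(x,y)
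\qquad\text{for all }x\leq y.$$
By Lemma \ref{max}(b), the bound $|S_t|\leq4\delta f$ holds for all $t\geq1$. In
particular, $|\eta_t(1)|=|S_t(0,1)|\leq4\delta f(0,1)=\epsilon$.
\end{proof}

The next lemma applies the three-point average (\ref{right}) once more, this time to the
amounts by which the opinions exceed $\epsilon$ in modulus.

\begin{lemma}\label{spread}
Let $0<\epsilon<\theta-R$. If the sites $u<w$ are $\epsilon$-calm, then
$$\limsup_{t\to\infty}|\eta_t(v)|\leq\epsilon\qquad\text{for all }u\leq v\leq w.$$
\end{lemma}

\begin{proof}
Call an edge \emph{active} if infinitely many compromises take place on it. Let $k$ be
the smallest integer in $[u,w]$ such that all edges $n$ with $k\leq n<w$ are active. Put
$z_t(v)=\max\{|\eta_t(v)|-\epsilon,0\}$ and, for $k-1\leq n\leq w$,
$$Z_t(n)=\sum_{v=k}^n z_t(v),\qquad p(n)=\limsup_{t\to\infty}Z_t(n)\in[0,\infty).$$
From some time on, edge $k-1$ does not affect these sums: either $k>u$ and that edge is
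not active, or $k=u$ and $z_t(k)=0$ for $t\geq1$. We consider only later times.

Fix $n$ with $k\leq n<w$. As $z$ is a convex function of the opinion, a compromise
(\ref{dynamics}) leaves the two new values of $z$ at or below the corresponding averages
of the old ones. So compromises on edges other than $n$ do not increase $Z(n)$, while a
compromise on edge $n$ leaves it at most
$$Z(n)+\mu\,\big(z(n+1)-z(n)\big)=\mu\,Z(n-1)+(1-2\mu)\,Z(n)+\mu\,Z(n+1).$$
For large $t$, then, $Z_t(n)$ is bounded by the right-hand side, evaluated just before
the most recent compromise on edge $n$. The time of that compromise tends to infinity
with $t$, because the edge is active. Taking upper limits, we get
$p(n)\leq\mu\,p(n-1)+(1-2\mu)\,p(n)+\mu\,p(n+1)$, that is,
$$p(n)-p(n-1)\leq p(n+1)-p(n).$$
The increments of $p$ are thus non-decreasing. The last one, $p(w)-p(w-1)$, is zero
because $w$ is $\epsilon$-calm. Hence $p(w)\leq p(k-1)=0$, which proves the claim for
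$k\leq v\leq w$.

In particular, $\limsup_{t\to\infty}|\eta_t(k)-\eta_t(k-1)|\leq\epsilon+R<\theta$. So
every sufficiently late ring on edge $k-1$ is a compromise, and this edge is active. By
the minimality of $k$, it follows that $k=u$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{gen}]
We distinguish three cases, which together cover both parts of the theorem.

\medskip\noindent
(i) \emph{$\eta_0$ is bounded and $\theta>\theta_{\mathrm c}$.}
Adding a constant to all opinions commutes with the dynamics, so we may assume $m=0$.
Let $0<\epsilon<\theta-R$. By Lemma \ref{calm} and ergodicity, a.s.\ every site lies
between two $\epsilon$-calm sites. Lemma \ref{spread} then gives
$\limsup_{t\to\infty}|\eta_t(v)|\leq\epsilon$ for all $v$. Letting $\epsilon$ tend to $0$
along a sequence, we obtain strong consensus a.s.

\medskip\noindent
(ii) \emph{$\eta_0$ is bounded and $\theta<h$.}
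Every initial opinion lies in $(-\infty,\alpha]$ or in $[\beta,\infty)$, and both have
positive probability. A compromise can only involve two opinions from the same half-line,
and it keeps them there. Almost surely, some two neighbors start in different half-lines,
and the edge between them is blocked forever.

\medskip\noindent
(iii) \emph{$\eta_0$ is unbounded, or it is bounded and $\theta<\max\{m-a,b-m\}$.}
After replacing $\eta$ by $-\eta$ if necessary, there is a real number $c$ such that
$$c>m\qquad\text{and}\qquad\Prob(\eta_0>c+\theta)>0.$$
Indeed, if $m$ is finite, the support has a point at distance more than $\theta$ from
$m$, which we may assume to lie above $m$. If $m$ is infinite, we may assume $m=-\infty$,
and any sufficiently negative $c$ will do.

By the strong law, $S_0(0,n)-cn\to-\infty$ a.s., so this sequence attains its maximum
over $n\geq0$. For some fixed $k$, it does so at $k$ with positive probability, and then
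$S_0(k,k+n)\leq cn$ for all $n\geq0$. The probability of the latter event does not depend
on $k$. By reflection symmetry and independence, we thus have with positive probability
$$\eta_0(0)>c+\theta,\qquad S_0(0,n)\leq cn\ \text{ and }\ S_0(-n-1,-1)\leq cn
\ \text{ for all }n\geq0.$$
On this event, as long as no compromise has taken place on the edges $-1$ and $0$, we have
$\eta_t(0)=\eta_0(0)>c+\theta$. During the same period, Lemma \ref{max}(a) with
$\phi(y)=cy$ and its mirror image give $\eta_t(1)\leq c$ and $\eta_t(-1)\leq c$. So there
cannot be a first compromise on these two edges, and both are blocked forever. By
ergodicity, such edges exist a.s.
\end{proof}

\begin{remark}
The proof also yields the critical case settled in \cite{HH}, namely
$\theta=h>\max\{m-a,b-m\}$. If $\alpha$ and $\beta$ are both atoms, then Lemma \ref{calm}
goes through with $B$ replaced by the event that the window carries exactly the vector
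constructed there, and strong consensus follows as in (i). If one of them is not an atom,
then (ii) applies with the corresponding half-line taken to be open, and there is a.s.\ no
consensus. We make no claim about the case $\theta=\theta_{\mathrm c}=\max\{m-a,b-m\}$.
\end{remark}

\begin{remark}
Lemma \ref{calm} uses that partial sums of the centered initial opinions are of smaller
order than $n^{2/3}$. This is automatic in the setting of Theorem \ref{gen}(a), but not
for general stationary ergodic sequences. The separate results of \cite{HH} on dependent
initial opinions, and those on $\Z^d$ and on percolation clusters, are not reproved here.
\end{remark}

\end{document}
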